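\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\DG}{D_{\mathrm{GMP}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
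\newcommand{\ol}{\overline}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Quantum Wasserstein isometries on the bosonic state space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the quantum Wasserstein isometry groups of the space of finite energy states of $n$ bosonic modes, for the cost generated by the position and momentum operators. For the De Palma--Trevisan distance, and also for the Golse--Mouhot--Paul distance, an isometry moves the mean of a state by a Euclidean motion of phase space and, independently, rotates the state around its mean by a passive Gaussian unitary or anti-unitary. This is a quantum counterpart of Kloeckner's theorem. For the De Palma--Trevisan divergence the answer is different. Every orthogonal transformation of phase space, symplectic or not, acts isometrically, and the group is $\Isom(\R^{2n})\times\bO(2n)\times C_2$. Throughout, states that the distance cannot tell apart are identified.
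\end{abstract}

\maketitle

\section{Introduction}

The quadratic Wasserstein space $\cW_2(\R^N)$ consists of the probability measures on $\R^N$ with finite second moment, with the distance
\[
d_2(\mu,\nu)^2=\inf_\pi\int|x-y|^2\,\mathrm{d}\pi(x,y),
\]
where $\pi$ runs over the couplings of $\mu$ and $\nu$. Kloeckner \cite{Kl} showed that this space has more symmetries than $\R^N$. For $N\ge2$, an isometry moves the barycenter of a measure by a Euclidean motion and rotates the measure around its barycenter by an unrelated orthogonal map. Thus the group is $\Isom(\R^N)\times\bO(N)$. Other exponents and Hilbert spaces were treated in \cite{GTV1,GTV2}.

Optimal transport has several non-commutative versions, see for example \cite{BV,CM,FECZ}. Two of them quantize the formula above directly, by replacing the coordinates of phase space with the position and momentum operators on $L^2(\R^n)$. Golse, Mouhot and Paul \cite{GMP} introduced their distance $\DG$ to study mean field and classical limits. De Palma and Trevisan \cite{DPT} introduced a distance $D$ whose transport plans are quantum channels. In both cases states have positive distance from themselves. Subtracting the self-distances from $D$ gives the divergence $d$ of \cite{DPT2}, whose triangle inequality was proved by Wirth \cite{Wirth} after partial results in \cite{BPTV}.

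The study of quantum Wasserstein isometries was begun by Geh\'er, Pitrik, Titkos and Virosztek \cite{GPTV}. On a qubit, they proved that the isometries for the symmetric cost are the Wigner symmetries, that is, the unitary and anti-unitary conjugations. They also found non-injective isometries for the clock and shift operators, the qubit substitutes for position and momentum. Simon and Virosztek \cite{SV} treated further qubit distances and divergences. Bunth, Szab\'o and Virosztek \cite{BSV} proved the Wigner-type theorem for $n$ qubits, and Bunth \cite{Bunth} identified, in every finite dimension, the costs for which it holds. All these results are finite dimensional. To our knowledge, the isometries for the position and momentum operators themselves were not known for any of the three distances, even for one mode.

We solve this problem for every $n\geq1$. Theorems \ref{thm:div} and \ref{thm:dist} describe all isometries explicitly and give
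\begin{align*}
\Isom(D)=\Isom(\DG)&\cong\Isom(\R^{2n})\times(\bU(n)\rtimes C_2),\\
\Isom(d)&\cong\Isom(\R^{2n})\times\bO(2n)\times C_2,
\end{align*}
where $C_2$ is the group of order two. As in Kloeckner's theorem, these groups consist of surjective maps (Definition \ref{def:isom}). We assume no affinity, continuity or Gaussianity. The first line says that a rotation around the barycenter survives quantization exactly when it preserves or reverses the symplectic form. The second says that the divergence has all of Kloeckner's symmetries, and one more involution with no classical counterpart.

The proofs in \cite{GPTV,BSV} start from pairs of states realizing the diameter, and here the diameter is infinite. We proceed differently. In Section \ref{sec:constr} we show that every finite family of $2n$ Hermitian matrices, and every linear image of the canonical operators, is a compression of the canonical operators. In Section \ref{sec:rigid} we classify the preservers of maximal correlation between arbitrary tuples of observables. This is the main step, and Section \ref{sec:main} derives the three isometry groups from it.

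\section{Basic notions, notation}

Let $\cH=L^2(\R^n)$, $N=2n$ and $R=(Q_1,\dots,Q_n,P_1,\dots,P_n)$, so that $[R_j,R_k]=i\Omega_{jk}$ with the standard symplectic matrix $\Omega$. The value of $\hbar$ only rescales the distances. Let $\cD$ be the common domain of the $R_j$, with the graph norm. We write $\cS_2$ for the set of states $\rho$ on $\cH$ with finite energy
\[
\cE(\rho)=\sum_j\|R_j\rho^{1/2}\|_2^2 .
\]
The mean of $\rho$ is $m(\rho)=(\tr\rho R_j)_j$. The Weyl operators satisfy $W(a)^*RW(a)=R+a$, and $\rho^\circ=W(m(\rho))^*\rho W(m(\rho))$ is the centered state.

Following \cite{DPT}, $\cC(\rho,\omega)$ is the set of states $\Pi$ on $\cH\otimes\cH^*$ with marginals $\omega$ and $\rho^T$. For $\rho,\omega\in\cS_2$ put
\begin{align*}
D^2(\rho,\omega)&=\inf_{\Pi\in\cC(\rho,\omega)}\sum_j\|(R_j\otimes I-I\otimes R_j^T)\Pi^{1/2}\|_2^2,\\
d^2(\rho,\omega)&=D^2(\rho,\omega)-\tfrac12D^2(\rho,\rho)-\tfrac12D^2(\omega,\omega).
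\end{align*}
The distance $\DG$ is defined like $D$, with $\cH\otimes\cH$ in place of $\cH\otimes\cH^*$ and without the transposes.

\begin{definition}\label{def:isom}
Let $\Delta$ be $D$, $\DG$ or $d$. States $\rho,\sigma\in\cS_2$ are \emph{$\Delta$-twins} if $\Delta(\rho,\cdot)=\Delta(\sigma,\cdot)$. A map $\Phi:\cS_2\to\cS_2$ is a \emph{$\Delta$-isometry} if $\Delta(\Phi(\rho),\Phi(\omega))=\Delta(\rho,\omega)$ for all $\rho,\omega$, and every state is a twin of a state in the range of $\Phi$. The induced bijections of the set of twin classes form the group $\Isom(\Delta)$.
\end{definition}

Twins have to be identified, since replacing each $\Phi(\rho)$ by any of its twins changes no distance.

\subsection*{Markov operators}
Let $\rho$ and $\omega$ be injective states on separable Hilbert spaces $\cK$ and $\cK'$. Put $\iota_\rho(x)=\rho^{1/4}x\rho^{1/4}$. Let $\Psi:B(\cK)\to B(\cK')$ be normal, unital and completely positive, with $\tr\omega\Psi(x)=\tr\rho x$. Then $\iota_\rho(x)\mapsto\iota_\omega(\Psi(x))$ extends to a contraction $T$ between the Hilbert--Schmidt spaces (see \cite[Section 3]{Wirth}). We call $T$ a \emph{Markov operator} and denote the set of these by $\cM(\rho,\omega)$. By the correspondence between plans and channels \cite{DPT}, the relation
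\begin{equation}\label{eq:corr}
\tr\Pi(y\otimes x^T)=\ip{\iota_\omega(y)}{T\iota_\rho(x)}\qquad(x,y\text{ bounded and self-adjoint})
\end{equation}
is a bijection between $\cC(\rho,\omega)$ and $\cM(\rho,\omega)$. The set of couplings is convex and compact in trace norm, so $\cM(\rho,\omega)$ is convex and compact in the weak operator topology. Products of Markov operators are Markov. So are their adjoints, as one sees by swapping and transposing $\Pi$. Note that $T\rho^{1/2}=\omega^{1/2}$.

\subsection*{Quantum random vectors}
A \emph{quantum random vector}, or simply a \emph{vector}, is a pair $X=(\rho,\xi)$. Here $\rho$ is an injective state on a separable Hilbert space $\cK$, and $\xi=(\xi_1,\dots,\xi_N)$ is a tuple of self-adjoint Hilbert--Schmidt operators on $\cK$. One should think of $\xi_j$ as $\iota_\rho(x_j)$ for an observable $x_j$. We call $X$ \emph{finite} if $\dim\cK<\infty$. Markov operators act on tuples componentwise, and $\ip\eta\xi=\sum_j\tr\eta_j\xi_j$. For $Y=(\omega,\eta)$ put
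\[
|X|^2=\ip\xi\xi,\quad\kappa(X,Y)=\max_{T\in\cM(\rho,\omega)}\ip{\eta}{T\xi},\quad d(X,Y)^2=|X|^2+|Y|^2-2\kappa(X,Y).
\]
We call $\kappa$ the \emph{maximal correlation}. It is symmetric, and $\kappa(X,X)=|X|^2$.

We use the following operations.
\begin{itemize}
\item For a real $N\times N$ matrix $A$ and $a\in\R^N$, put $AX+a=(\rho,A\xi+a\rho^{1/2})$. Points of $\R^N$ are regarded as \emph{constant} vectors, with $\cK=\C$.
\item The mean is $m(X)=(\tr\rho^{1/2}\xi_j)_j$, and $X^\circ=X-m(X)$. We call $X$ \emph{centered} if $m(X)=0$.
\item The \emph{conjugate} $\ol X=(\ol\rho,\ol\xi)$ is obtained by conjugating all matrix entries in some orthonormal basis.
\item The \emph{image} of $X$ under $T\in\cM(\rho,\omega)$ is $TX=(\omega,T\xi)$. It has the same mean as $X$.
\item For weights $t_i>0$ with sum $1$, put $\bigoplus t_iX_i=(\bigoplus t_i\rho_i,\bigoplus t_i^{1/2}\xi_i)$. Terms of weight zero are omitted.
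\end{itemize}

Part (a) of the next lemma is Wirth's triangle inequality \cite{Wirth}, for which we include a short proof. The converse in (b) is a form of the quantum Blackwell theorem \cite{Sh,Bu}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $d$ is a pseudometric. If $d(X,Y)=0$, then $T\xi=\eta$ and $T^*\eta=\xi$ for some $T\in\cM(\rho,\omega)$.
\item[(b)] $\kappa(TX,\cdot)\le\kappa(X,\cdot)$ and $d(X,TX)^2\le|X|^2-|TX|^2$. Conversely, if $\kappa(Y,\cdot)\le\kappa(X,\cdot)$, then $Y$ is an image of $X$.
\item[(c)] Every vector is a limit of finite images of itself.
\item[(d)] $\kappa(X,Y)=\ip{m(X)}{m(Y)}+\kappa(X^\circ,Y^\circ)$, and $\kappa(X^\circ,Y^\circ)\ge0$.
\item[(e)] $d(\bigoplus t_iX_i,\bigoplus t_iY_i)^2\le\sum t_i\,d(X_i,Y_i)^2$, and $d(\bigoplus t_iX,X)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T_1$ be optimal from $X$ to $Y$, and $T_2$ from $Z$ to $Y$. Write $T_1X=(\omega,u)$, $T_2Z=(\omega,v)$, $\alpha=|X|^2-|u|^2\geq0$ and $\beta=|Z|^2-|v|^2\geq 0$. Then
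\[
d(X,Y)^2=|u-\eta|^2+\alpha,\qquad d(Z,Y)^2=|v-\eta|^2+\beta .
\]
The operator $T_2^*T_1$ gives $d(X,Z)^2\le|u-v|^2+\alpha+\beta$. Now apply the triangle inequality to the points $(u,\sqrt\alpha,0)$, $(\eta,0,0)$, $(v,0,\sqrt\beta)$. If $d(X,Y)=0$, then $T_1\xi=\eta$ and $|\xi|=|\eta|$. As $T_1$ is a contraction, $T_1^*\eta=\xi$.

(b) The two inequalities follow from the definitions. For the converse, the set $\{T\xi:T\in\cM(\rho,\omega)\}$ is convex and weakly compact. Its support function at $z$ is $\kappa(X,(\omega,z))\ge\kappa(Y,(\omega,z))\ge\ip z\eta$. Hence it contains $\eta$.

(c) Let $\dim\cK=\infty$, and let $p_k$ project onto the first $k$ eigenvectors of $\rho$. The map
\[
x\mapsto p_kxp_k\oplus\frac{\tr\rho(I-p_k)x}{\tr\rho(I-p_k)}
\]
defines a Markov operator $T_k$ to a state on $p_k\cK\oplus\C$. We have $|T_k\xi|\ge|p_k\xi p_k|\to|\xi|$, so (b) applies.

(d) Use $T\rho^{1/2}=\omega^{1/2}$, $T^*\omega^{1/2}=\rho^{1/2}$, and the product coupling.

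(e) For the first claim, discard the off-diagonal blocks and apply optimal operators to the diagonal ones. For the second, apply (b) to $x\mapsto\bigoplus x$.
\end{proof}

From now on we identify vectors at distance zero and denote the resulting metric space by $\cW$. The centered part of a set $\cQ\subseteq\cW$ is denoted by $\cQ^\circ$. The function $\kappa$ is continuous on $\cW$. Two vectors $X,Y$ coincide if $\kappa(X,\cdot)$ and $\kappa(Y,\cdot)$ agree at $X$ and $Y$, and in particular if they agree on a dense set. Affine maps, conjugation and direct sums are well defined on $\cW$, by (d), (e) and the identities $\kappa(AX,Y)=\kappa(X,A^TY)$ and $\kappa(\ol X,\ol Y)=\kappa(X,Y)$. We shall need the two symmetric kernels
\[
\kappa_+(X,Y)=\kappa(X,Y),\qquad\kappa_-(X,Y)=\kappa(\ol X,Y).
\]

A state $\rho\in\cS_2$ defines the vector $X_\rho=(\rho,\iota_\rho(R))$ on its support. Here $\iota_\rho(R_j)$ is the limit of $\iota_\rho$ applied to the spectral truncations of $R_j$. The limit exists because $\|\iota_\rho(x)\|_2\le\|x\rho^{1/2}\|_2$ for self-adjoint $x$. In an eigenbasis $(v_k)$ with eigenvalues $\lambda_k$, its entries are $(\lambda_k\lambda_l)^{1/4}\ip{v_k}{R_jv_l}$. Expanding the cost and using \eqref{eq:corr} for the truncations, we get
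\begin{equation}\label{eq:three}
\begin{aligned}
D^2(\rho,\omega)&=\cE(\rho)+\cE(\omega)-2\kappa_+(X_\rho,X_\omega),\\
\DG^2(\rho,\omega)&=\cE(\rho)+\cE(\omega)-2\kappa_-(X_\rho,X_\omega),\\
d^2(\rho,\omega)&=|X_\rho|^2+|X_\omega|^2-2\kappa_+(X_\rho,X_\omega).
\end{aligned}
\end{equation}
For the second line, identify $\cH^*$ with $\cH$ by a conjugation, which turns transposes of self-adjoint operators into conjugates. By Lemma \ref{lem:basic}(d), each of the three functions satisfies
\begin{equation}\label{eq:split}
\Delta^2(\rho,\omega)=|m(\rho)-m(\omega)|^2+\Delta^2(\rho^\circ,\omega^\circ).
\end{equation}

\section{Isometries beyond the Wigner symmetries}\label{sec:constr}

The $R_j$ are local operators, so they compress to diagonal matrices on any family of disjointly supported wave functions. We first construct such families with prescribed means and controlled energies.

\begin{lemma}\label{lem:packets}
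Let $z_1,z_2,\ldots\in\R^{2n}$ satisfy $|z_i|\le Mi^{1/2n}$ for some $M\geq1$. There are unit vectors $u_i\in C_c^\infty(\R^n)$ with pairwise disjoint supports such that $\ip{u_i}{Ru_i}=z_i$ and $\|Ru_i\|\le Ci^{1/2n}$, with $C$ independent of $i$.
\end{lemma}

\begin{proof}
For $k\ge0$, divide $[M2^{k+1},M2^{k+2}]^n$ into $4^{n(k+1)}$ congruent cubes, of side $M2^{-k-1}$. Assign a different cube to each $i$ with $4^{nk}\le i<4^{n(k+1)}$. In the interior of this cube place a normalized, rescaled copy of a fixed real, even, smooth bump function, centered at the center $y_i$ of the cube. Reflections in the coordinate hyperplanes produce $2^n$ bumps in all.

Write $z_i=(q,p)$. Every coordinate of $y_i$ is at least $M2^{k+1}\ge|q|$. So $q$ is a convex combination of the $2^n$ reflected centers. Let $f$ be the sum of the bumps, multiplied by the square roots of the corresponding weights. Then $u_i(y)=e^{ip\cdot y}f(y)$ has mean $(q,p)$, and $\|Ru_i\|=O(2^k)$.
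\end{proof}

\begin{lemma}\label{lem:real}
For every real $N\times N$ matrix $A$, there are both a linear and an antilinear isometry $V:\cH\to\cH$ with $V\cD\subseteq\cD$ and $V^*RV=AR$ on $\cD$. The set $\{X_\rho:\rho\in\cS_2\}\subseteq\cW$ contains all finite vectors and is invariant under affine maps and conjugation.
\end{lemma}

\begin{proof}
We use a tight Gabor frame of the type introduced in \cite{DGM}. Let $b$ be the quadratic B-spline supported on $[-\frac32,\frac32]$. For $k\in\mathbb Z^n$ put $g_k(y)=\prod_jb(y_j-k_j)^{1/2}$. These functions are Lipschitz, and
\[
\sum_kg_k^2=1,\qquad\sum_kk\,g_k(y)^2=y,\qquad\sum_kg_k\nabla g_k=0 .
\]
For $\lambda=(k,p)\in\mathbb Z^n\times\frac{2\pi}3\mathbb Z^n$ let $w_\lambda(y)=3^{-n/2}g_k(y)e^{ip\cdot y}$. If $\psi\in\cD$, then $g_k\psi$ belongs to $H^1_0$ of the cube $k+[-\frac32,\frac32]^n$. Parseval's identity on these cubes shows that $c_\lambda=|\ip{w_\lambda}\psi|^2$ satisfies
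\[
\sum c_\lambda=\|\psi\|^2,\qquad\sum\lambda c_\lambda=\ip\psi{R\psi},\qquad\sum|\lambda|^2c_\lambda\le C(\|\psi\|^2+\|R\psi\|^2).
\]
Enumerate the lattice by increasing norm, so that $1+|\lambda_i|$ is comparable to $i^{1/2n}$. Apply Lemma \ref{lem:packets} to $z_i=A\lambda_i$ and put $V=\sum_i|u_i\rangle\langle w_{\lambda_i}|$. This is a linear isometry. Since the supports are disjoint,
\[
\|RV\psi\|^2=\sum\|Ru_i\|^2c_{\lambda_i}<\infty,\qquad\ip{V\psi}{RV\psi}=\sum A\lambda_ic_{\lambda_i}=\ip\psi{AR\psi}.
\]
Thus $V^*RV=AR$ by polarization. Complex conjugation $\sK$ on $\cH$ satisfies $\sK R\sK=\Gamma R$ with $\Gamma=\operatorname{diag}(I_n,-I_n)$. For the antilinear case take $V\sK$, with $V$ constructed for $A\Gamma$.

Any $V$ as in the statement is bounded on $\cD$ by the closed graph theorem, so $V\cS_2V^*\subseteq\cS_2$. Comparing matrix entries gives
\begin{equation}\label{eq:VX}
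X_{V\rho V^*}=AX_\rho\quad(V\text{ linear}),\qquad X_{V\rho V^*}=A\ol{X_\rho}\quad(V\text{ antilinear}).
\end{equation}
Together with the Weyl operators, this proves the invariance.

Finally, let $X=(\rho,\iota_\rho(x))$ be finite, and let $c>\max\|x_j\|$. Attach the point $\pm Nce_j\in\R^N$ to the positive matrix $(I\pm x_j/c)/2N$, and split each of these matrices into rank one terms. This gives finitely many $w_i$ and $z_i$ with $\sum|w_i\rangle\langle w_i|=I$ and $\sum z_i|w_i\rangle\langle w_i|=x$. With $u_i$ from Lemma \ref{lem:packets}, the isometry $V=\sum|u_i\rangle\langle w_i|$ satisfies $V^*RV=x$. Hence $X_{V\rho V^*}=X$.
\end{proof}

Call a linear or antilinear isometry $V$ of $\cH$ \emph{admissible} if $V\cD\subseteq\cD$ and $V^*RV=OR$ for some $O\in\bO(2n)$. For $g\in\Isom(\R^{2n})$ define
\begin{equation}\label{eq:Phi}
\Phi_{g,V}(\rho)=W\big(g(m(\rho))\big)\,V\rho^\circ V^*\,W\big(g(m(\rho))\big)^*.
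\end{equation}
The matrices $O\in\bO(2n)$ with $O\Omega O^T=\pm\Omega$ form the group $\bU(n)\rtimes C_2$. For each of them there is an admissible $U_O$ with $U_O^*RU_O=OR$ that is unitary for the sign $+$ and anti-unitary for the sign $-$. These are the passive Gaussian unitaries and their products with $\sK$.

\begin{lemma}\label{lem:easy}
Every $\Phi_{g,V}$ is a $d$-isometry. Every $\Phi_{g,U_O}$ is a bijective isometry for $D$ and for $\DG$.
\end{lemma}

\begin{proof}
On centered states, $V$ acts by \eqref{eq:VX}. Orthogonal maps and conjugation preserve $\kappa_\pm$, and $U_O$ also preserves the energy. So the distances are preserved, by \eqref{eq:three} and \eqref{eq:split}. The map $\Phi_{g,U_O}$ is clearly bijective. By Lemma \ref{lem:real}, $\Phi_{g,V}$ induces a bijection of $\{X_\rho:\rho\in\cS_2\}$, so it is onto up to $d$-twins.
\end{proof}

\section{Preservers of the maximal correlation}\label{sec:rigid}

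In this section $N\ge2$ is arbitrary. We use Busch's theorem \cite[Theorem 1]{Busch} in the following form. Let $\Theta$ be a positive, trace preserving linear map between the self-adjoint trace classes of two separable Hilbert spaces, and assume that it preserves the trace norm. Then
\begin{equation}\label{eq:busch}
\Theta(w)=\sum_it_iU_iwU_i^*,
\end{equation}
where $t_i>0$, $\sum t_i=1$, and the $U_i$ are linear or antilinear isometries with mutually orthogonal ranges.

\begin{theorem}\label{thm:rigid}
Let $\cQ\subseteq\cW$ contain the finite vectors and be invariant under affine maps and conjugation. Let $\kappa_*$ be $\kappa_+$ or $\kappa_-$. Suppose that a bijection $F$ of $\cQ$ satisfies
\begin{equation}\label{eq:hyp}
\kappa_*(FX,FY)=\kappa_*(X,Y)+\varphi(X)+\varphi(Y)\qquad(X,Y\in\cQ)
\end{equation}
for some function $\varphi:\cQ\to\R$. Then there are $g\in\Isom(\R^N)$ and $O\in\bO(N)$ such that either
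\[
FX=g(m(X))+OX^\circ\ \text{ for all }X,\qquad\text{or}\qquad FX=g(m(X))+O\ol{X^\circ}\ \text{ for all }X.
\]
The map $F$ determines $g$, $O$ and the alternative.
\end{theorem}

\begin{proof}
All maps of the stated form satisfy \eqref{eq:hyp} for some $\varphi$, so we may compose $F$ with them. The set $\cQ$ is dense by Lemma \ref{lem:basic}(c).

\step{Step 1: reduction to centered vectors.}
A vector $X\in\cQ$ is constant if and only if for every $Y\in\cQ$ there is $Y'\in\cQ$ such that
\[
\kappa_*(Y',\cdot)-2\kappa_*(Y,\cdot)+\kappa_*(X,\cdot)
\]
is a constant function on $\cQ$. Indeed, if $X$ is constant, take $Y'=2Y-X$. Conversely, take $Y=0$. Evaluation at $0$ shows that the function vanishes. Evaluation at $X^\circ$ (at $\ol{X^\circ}$ for $\kappa_-$) then gives $\kappa(Y'^\circ,X^\circ)+|X^\circ|^2=0$. So $X^\circ=0$ by Lemma \ref{lem:basic}(d).

This property is preserved by $F$ and $F^{-1}$. Hence $F$ permutes the constants, and \eqref{eq:hyp} gives $|Fa-Fb|=|a-b|$ for $a,b\in\R^N$. After a composition we may assume that $F$ fixes the constants, and then $\varphi$ vanishes on them. Now \eqref{eq:hyp} gives $\ip{m(FX)}a=\ip{m(X)}a+\varphi(X)$ for all $a\in\R^N$. Thus $\varphi=0$ and $m(FX)=m(X)$.

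It follows that $F$ permutes $\cQ^\circ$ and $\kappa_*((FX)^\circ,FY)=\kappa_*(X^\circ,Y)$ for $Y\in\cQ^\circ$. This gives $(FX)^\circ=F(X^\circ)$. From now on we restrict $F$ to $\cQ^\circ$, where it preserves $\kappa_*$. Since $F(tX)$ and $tFX$ have the same correlations with all $FY$, they are equal for $t\ge0$.

\step{Step 2: lines.}
For a centered $X$ write $v\cdot\xi=\sum v_j\xi_j$, and define its \emph{span} $\spn X=\{v\in\R^N:v\cdot\xi=0\}^\perp$. It is well defined on $\cW^\circ$ by Lemma \ref{lem:basic}(a), and $\spn\ol X=\spn X$. We claim that
\begin{equation}\label{eq:orth}
\kappa_*(X,Y)=0\iff\spn X\perp\spn Y\qquad(X,Y\in\cW^\circ).
\end{equation}
If the spans are orthogonal, then $\ip\eta{T\xi}=0$ for every $T$. Conversely, let $x,y$ be self-adjoint contractions with $\tr\rho x=\tr\omega y=0$. The coupling
\[
\omega\otimes\rho^T+(\omega^{1/2}y\omega^{1/2})\otimes(\rho^{1/2}x\rho^{1/2})^T
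\]
has correlation $\sum_j\ip{\iota_\rho(x)}{\xi_j}\ip{\iota_\omega(y)}{\eta_j}$. The points $(\ip{\iota_\rho(x)}{\xi_j})_j$ generate $\spn X$, and likewise for $Y$. So the correlation can be made positive unless the spans are orthogonal.

Every subspace is the span of a finite vector. By \eqref{eq:orth}, $F$ and $F^{-1}$ therefore preserve inclusions of spans. For a line $\ell$ put $\cQ_\ell=\{X\in\cQ^\circ:\spn X\subseteq\ell\}$. We conclude that $F$ maps each $\cQ_\ell$ onto some $\cQ_{\ell'}$.

\step{Step 3: two-point vectors.}
For $0<p<1$ and $v\ne0$, let $B(p,v)$ be the vector on $\C^2$ with state $\operatorname{diag}(p,1-p)$ and observables $v_j\operatorname{diag}(1-p,-p)$. It is centered and equal to its conjugate. For a centered $X$ put $a_v=\rho^{1/4}(v\cdot\xi)\rho^{1/4}$. Then
\begin{equation}\label{eq:test}
\kappa(X,B(p,v))=\max\{\tr a_vM:0\le M\le I,\ \tr\rho M=p\}.
\end{equation}
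Indeed, only $M=\Psi(\operatorname{diag}(1,0))$ matters, and every such $M$ arises from the map $\Psi(y)=y_{11}M+y_{22}(I-M)$. In particular $\kappa(B(p,e),B(q,e))=\min(p,q)-pq$ for a unit vector $e$.

We claim that a non-zero $X\in\cQ_\ell$ is a two-point vector if and only if
\begin{equation}\label{eq:two}
\kappa_*(Y,X)\,\kappa_*(X,Z)\le\kappa_*(X,X)\,\kappa_*(Y,Z)\qquad(Y,Z\in\cQ_\ell).
\end{equation}
Let $X=B(p,v)$. Replacing $Y$ by $\ol Y$ if necessary, we may take $\kappa_*=\kappa$. Choose optimal operators $T_1$ from $X$ to $Y$ and $T_2$ from $X$ to $Z$ that annihilate the off-diagonal matrices. Then $T_1^*Y$ and $T_2^*Z$ are diagonal and centered, and their spans lie in $\ell$. So they equal $sX$ and $tX$, where $s|X|^2=\kappa(Y,X)$ and $t|X|^2=\kappa(X,Z)$. The operator $T_2T_1^*$ gives $\kappa(Y,Z)\ge st|X|^2$, which is \eqref{eq:two}.

Conversely, assume \eqref{eq:two}. Let $\ell=\R e$ with $|e|=1$, and put
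\[
r_+=\sup_p\frac{\kappa(X,B(p,e))}p,\qquad r_-=\sup_q\frac{\kappa(X,B(q,e))}{1-q}.
\]
Both are positive by \eqref{eq:orth}. Take $Y=B(p,e)$ and $Z=B(q,e)$ in \eqref{eq:two}. As $\min(p,q)-pq\le p(1-q)$ and $\kappa_*(X,X)\le|X|^2$, we get $r_+r_-\le|X|^2$. By \eqref{eq:test} and $\tr a_e=0$ we have $-r_-\rho\le a_e\le r_+\rho$. Hence $e\cdot\xi=\iota_\rho(x)$ for some $x$ with $-r_-\le x\le r_+$. Put $r=r_++r_-$. The choice $M=(x+r_-)/r$ exhibits $X$ as an image of $B=B(r_-/r,re)$. Lemma \ref{lem:basic}(b) now gives
\[
d(B,X)^2\le|B|^2-|X|^2=r_+r_--|X|^2\le0 .
\]
This proves the claim. Therefore $F$ permutes the two-point vectors.

\step{Step 4: the action on two-point vectors.}
We use coordinates like those of Kloeckner \cite{Kl} for two-point measures. For $|e|=1$ put $B_\theta(e)=B(p,e)/\sqrt{p(1-p)}$, where $\theta=\frac12\log\frac p{1-p}$. These are the two-point vectors of norm one. We have $B_\theta(-e)=B_{-\theta}(e)$, and by \eqref{eq:test},
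\begin{equation}\label{eq:kernel}
\kappa(B_\theta(e),B_{\theta'}(f))=\ip ef\exp(-|\theta-\theta'|)\qquad\text{if }\ip ef\ge0 .
\end{equation}
On each line, $F$ therefore acts on $\theta$ by an isometry of $\R$. So there are a unique unit vector $O(e)$ and a unique number $c(e)$ with $FB_\theta(e)=B_{\theta+c(e)}(O(e))$ for all $\theta$. Both $O$ and $c$ are odd functions of $e$.

Let $\ip ef>0$. If $\ip{O(e)}{O(f)}\le0$, then $\kappa(FB_\theta(e),FB_\theta(f))\to0$ as $\theta\to\infty$, which contradicts \eqref{eq:kernel}. So \eqref{eq:kernel} applies to the images too. Maximizing over $\theta-\theta'$ gives $\ip{O(e)}{O(f)}=\ip ef$ and $c(e)=c(f)$. The sphere is connected because $N\geq2$, so the odd function $c$ vanishes. By oddness and \eqref{eq:orth}, $O$ preserves all inner products, so it is the restriction of an orthogonal map. Composing with $O^{-1}$, we may assume that $F$ fixes every two-point vector.

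Put $F'=F$ if $\kappa_*=\kappa_+$, and $F'X=\ol{F\ol X}$ if $\kappa_*=\kappa_-$. Then $F'$ also fixes the two-point vectors, and
\begin{equation}\label{eq:pair}
\kappa(F'Z,FX)=\kappa(Z,X)\qquad(X,Z\in\cQ^\circ).
\end{equation}
In Steps 4--8 the roles of $F$ and $F'$ can be exchanged. We record three consequences of \eqref{eq:pair}.
\begin{enumerate}
\item[(i)] $\spn FX=\spn X$. This follows from \eqref{eq:orth}, tested with two-point vectors.
\item[(ii)] $F(\pi X)=\pi FX$, where $\pi$ is the orthogonal projection of $\R^N$ onto $\ell=\R e_N$. Indeed, both sides lie in $\cQ_\ell$ and have correlation $\kappa(Z,X)$ with $F'Z$ for every $Z\in\cQ_\ell$, and $F'\cQ_\ell=\cQ_\ell$.
\item[(iii)] The numbers $\|a_v-t\rho\|_1$, for $v\neq0$ and $t\in\R$, are the same for $X$ and $FX$. Indeed, \eqref{eq:test} gives
\[
\|a_v-t\rho\|_1=t+2\tr(a_v-t\rho)_+=t+2\sup_{0<p<1}\big(\kappa(X,B(p,v))-tp\big).
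\]
\end{enumerate}

\step{Step 5: generic vectors.}
Call a centered vector $(\rho,\xi)$ on $\C^k$, $k\geq2$, \emph{generic} if the ratios $\lambda_i/\lambda_j$, $i\ne j$, of the eigenvalues of $\rho$ are pairwise distinct, and $\xi_N$ has no zero off-diagonal entry in an eigenbasis of $\rho$. Let $\cG$ be the set of generic vectors.

The set $\cG$ is dense in $\cW^\circ$. To see this, start with a finite vector $(\rho,\xi)$ with $k\geq 2$. Let $\rho'=(1-\varepsilon)\rho+\varepsilon\tau$ for a state $\tau$. The map $x\mapsto(1-\varepsilon)x+\varepsilon\tr(\tau x)I$ defines an element of $\cM(\rho',\rho)$ that tends to the identity as $\varepsilon\to0$. So $(\rho',\xi)\to(\rho,\xi)$. Choose $\rho'$ with distinct ratios, perturb $\xi_N$, and subtract the mean.

For a generic vector,
\begin{equation}\label{eq:ident}
T\in\cM(\rho,\rho),\quad T\xi_N=\xi_N\qquad\Longrightarrow\qquad T=I.
\end{equation}
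Indeed, let $T$ come from $\Psi$. Since $\rho$ is invertible, the fixed points of $\Psi$ form a $*$-algebra, and the Ces\`aro means of the powers of $\Psi$ converge to a $\rho$-preserving conditional expectation onto it. By Takesaki's theorem \cite{Tak}, the range of such an expectation is invariant under $x\mapsto\rho^{it}x\rho^{-it}$. The algebra contains $\iota_\rho^{-1}(\xi_N)$, and the off-diagonal matrix units have distinct non-zero frequencies for this flow. So it contains all of them and is the full matrix algebra.

\step{Step 6: linearization.}
Fix a generic vector, with state $\rho$ and last component $\gamma$. Let $\cV$ be the real space of self-adjoint matrices $z$ with $\tr\rho^{1/2}z=0$. For $h\in\cV^{N-1}$ put
\[
X_h=(\rho,(h,\gamma)),\qquad Y_h=FX_h=(\omega_h,(\eta_h,\gamma_h)),
\]
with an arbitrary choice of representatives. Here $\eta_h$ stands for the first $N-1$ components. By (i) we have $\eta_0=0$. Write $\omega=\omega_0$. We shall move all the $Y_h$ to the single state $\omega$, linearly in $h$.

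By (ii), $\pi Y_h=Y_0$. So $|\gamma_h|=|\gamma_0|$, and there are operators $T\in\cM(\omega_h,\omega)$ with $T\gamma_h=\gamma_0$. Call them \emph{matching}. They satisfy $T^*\gamma_0=\gamma_h$, and they are exactly the maximizers of $\ip{\gamma_0}{T\gamma_h}$.

The elements of $\cM(\omega,\omega)$ fixing $\gamma_0$ form a convex, weakly compact semigroup of contractions. By the Alaoglu--Birkhoff ergodic theorem \cite{AB}, such a semigroup contains the orthogonal projection $E$ onto its common fixed space. If $T$ and $T'$ are matching, then $T'T^*$ belongs to the semigroup. For $z\in\operatorname{ran}E$ this gives $\ip{T'^*z}{T^*z}=|z|^2$, hence $T^*z=T'^*z$. Thus $ET=ET'$, and
\[
Lh:=ET\eta_h
\]
does not depend on the matching $T$.

Let $z$ be an $(N-1)$-tuple of self-adjoint elements of $\operatorname{ran}E$, and put $Z_t=(\omega,(tz,\gamma_0))$. Then
\[
\kappa(Z_t,Y_h)=\max_T\big(\ip{\gamma_0}{T\gamma_h}+t\ip z{T\eta_h}\big).
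\]
As $t\downarrow0$, every weak limit point of maximizers is matching. Consequently
\begin{equation}\label{eq:deriv}
\lim_{t\downarrow0}\frac{\kappa(Z_t,Y_h)-|\gamma_0|^2}t=\ip z{Lh}.
\end{equation}
For $Z\in\cQ^\circ$, the function $h\mapsto\kappa(F'Z,Y_h)=\kappa(Z,X_h)$ is a maximum of affine functions. By density and Lemma \ref{lem:basic}(d), $h\mapsto\kappa(Z,Y_h)$ is therefore convex for every $Z\in\cW$. By \eqref{eq:deriv}, $h\mapsto\ip z{Lh}$ is convex. The same is true for $-z$, and $L0=0$. Hence $L$ is linear.

\step{Step 7: nothing is lost.}
We show that $\widetilde Y=(\omega,(Lh,\gamma_0))$ equals $Y_h$. It is the image of $Y_h$ under $ET$, so $\kappa(\cdot,\widetilde Y)\le\kappa(\cdot,Y_h)$. Choose finite images $\widetilde Y_j$ of $\widetilde Y$ converging to $\widetilde Y$. They belong to $\cQ^\circ$, and \eqref{eq:pair} gives
\[
\kappa(\cdot,F^{-1}\widetilde Y_j)\le\kappa(\cdot,X_h)
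\]
on $\cQ^\circ$, hence on $\cW$. By Lemma \ref{lem:basic}(b), $F^{-1}\widetilde Y_j=S_jX_h$ for some Markov operators $S_j$.

Let $S_j'$ be optimal from $S_jX_h$ to $X_0$. Since $\spn F'X_0=\R e_N$ and $\pi\widetilde Y=Y_0$,
\[
\ip\gamma{S_j'S_j\gamma}=\kappa(X_0,F^{-1}\widetilde Y_j)=\kappa(F'X_0,\widetilde Y_j)\longrightarrow\kappa(F'X_0,Y_0)=|\gamma|^2 .
\]
Every limit point of $S_j'S_j\in\cM(\rho,\rho)$ therefore fixes $\gamma$. By \eqref{eq:ident}, $S_j'S_j\to I$. For $Z\in\cQ^\circ$ we obtain
\[
\kappa(F'Z,\widetilde Y)=\lim_j\kappa(Z,S_jX_h)\ge\lim_j\kappa(Z,S_j'S_jX_h)=\kappa(Z,X_h)=\kappa(F'Z,Y_h).
\]
So $\widetilde Y=Y_h$.

\step{Step 8: a trace norm isometry.}
Let $z\in\cV$ and $0\neq v\in\R^{N-1}$, and take $h=(v_jz)_j$. By (i), $\spn Y_h\subseteq\R(v,0)+\R e_N$. So $Lh=(v_jJ_vz)_j$ for a single operator $J_vz$. Linearity of $L$ shows that $J=J_v$ is linear and independent of $v$. For $h=(\gamma,0,\dots,0)$ the span is $\R(e_1+e_N)$, so $J\gamma=\gamma_0$. We have proved that
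\[
F(\rho,\xi)=(\omega,(J\xi_1,\dots,J\xi_N))\qquad\text{whenever }\xi\in\cV^N\text{ and }\xi_N=\gamma .
\]
Define a real linear map on all self-adjoint $k\times k$ matrices by
\[
\Theta(\rho^{1/4}z\rho^{1/4}-t\rho)=\omega^{1/4}(Jz)\omega^{1/4}-t\omega\qquad(z\in\cV,\ t\in\R).
\]
It preserves the trace, because $F$ takes centered values. It preserves the trace norm by (iii) with $v=e_1$, since $\xi_1$ is arbitrary. These two properties make it positive. So $\Theta$ has the form \eqref{eq:busch}.

As $\omega=\Theta(\rho)$ is injective, the ranges of the $U_i$ span the whole space, and $Jz=\bigoplus t_i^{1/2}U_izU_i^*$. By Lemma \ref{lem:basic}(e), for every generic $X$ there is $s\in[0,1]$ with
\begin{equation}\label{eq:mix}
FX=X^{(s)}:=sX\oplus(1-s)\ol X .
\end{equation}

\step{Step 9: the conjugate is taken always or never.}
Let $X\in\cG$. By \eqref{eq:mix} and its analogue for $F'$, we have $|FX|=|F'X|=|X|$. Together with \eqref{eq:pair} this gives $F'X=FX$. So $F$ preserves $\kappa$ and $d$ on $\cG$. The vector $\ol X$ is generic too, so $FX=X^{(s)}$ and $F\ol X=X^{(s')}$ for some $s,s'$. Lemma \ref{lem:basic}(e) yields
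\[
d(X,\ol X)^2=d(X^{(s)},X^{(s')})^2\le|s-s'|\,d(X,\ol X)^2 .
\]
Thus $X=\ol X$ or $\{s,s'\}=\{0,1\}$. In both cases $F$ maps $\{X,\ol X\}$ onto itself.

Let $\mathcal A$ and $\mathcal B$ be the closures of $\{X\in\cG:FX=X\}$ and $\{X\in\cG:FX=\ol X\}$. They are invariant under conjugation and cover $\cW^\circ$. Since $F$ is isometric on $\cG$, every $X\in\mathcal A\cap\mathcal B$ satisfies $X=\ol X$.

For a finite vector $X=(\rho,\iota_\rho(x))$ put $\chi(X)=\operatorname{Im}\tr\rho x_1x_2$. This does not depend on the finite representative. Indeed, apply the Kadison--Schwarz inequality to the maps behind $T$ and $T^*$ in Lemma \ref{lem:basic}(a). It shows that $\tr\rho\,c^*c$ is the same for two such representatives when $c$ is $x_1$, $x_2$ or $x_1+ix_2$. The function $\chi$ is affine under direct sums, and $\chi(\ol X)=-\chi(X)$.

Let $\cP$ be the set of centered finite vectors with $\chi>0$. It is non-empty: take $\rho=\operatorname{diag}(\frac23,\frac13)$ and the first two Pauli matrices as $x_1,x_2$. It is connected, through the paths $t\mapsto tX\oplus(1-t)Y$. The set $\cP\cup\ol\cP$, where $\ol\cP$ consists of the conjugates, is dense in $\cW^\circ$, because a finite vector with $\chi=0$ can be mixed with a small amount of an element of $\cP$.

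Since $\cP$ misses $\mathcal A\cap\mathcal B$, it lies in $\mathcal A$ or in $\mathcal B$. Composing $F$ with conjugation if necessary, we may assume $\cP\subseteq\mathcal A$. Then $\mathcal A=\cW^\circ$, so $F'Z=Z$ on a dense set. By \eqref{eq:pair}, $F$ is the identity.

Finally, $g$ is determined by the action on constants and $O$ by the action on two-point vectors. The two alternatives differ on $\cP$.
\end{proof}

\section{The three isometry groups: a Kloeckner-type result}\label{sec:main}

Let $\cQ=\{X_\rho:\rho\in\cS_2\}$. By Lemma \ref{lem:real}, it satisfies the assumptions of Theorem \ref{thm:rigid}. By \eqref{eq:three}, each of our three functions has the form
\[
\Delta^2(\rho,\omega)=\epsilon(\rho)+\epsilon(\omega)-2\kappa_*(X_\rho,X_\omega),
\]
where $\epsilon(\rho)$ is $\cE(\rho)$ or $|X_\rho|^2$. Suppose that $\Delta^2(\rho,\cdot)-\Delta^2(\sigma,\cdot)$ is constant. Evaluation at the vacuum, whose vector is $0$, shows that the constant is $\epsilon(\rho)-\epsilon(\sigma)$. Hence $\kappa_*(X_\rho,\cdot)=\kappa_*(X_\sigma,\cdot)$ on $\cQ$. The converse is clear, so
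\begin{equation}\label{eq:const}
X_\rho=X_\sigma\iff\Delta^2(\rho,\cdot)-\Delta^2(\sigma,\cdot)\text{ is constant}.
\end{equation}
In particular, $\rho$ and $\sigma$ are $d$-twins exactly when $X_\rho=X_\sigma$. They are twins for $D$, or equivalently for $\DG$, exactly when $X_\rho=X_\sigma$ and $\cE(\rho)=\cE(\sigma)$.

Let $\Phi$ be a $\Delta$-isometry. By \eqref{eq:const}, $FX_\rho=X_{\Phi(\rho)}$ is a well defined bijection of $\cQ$. It satisfies \eqref{eq:hyp} with $\varphi(X_\rho)=\frac12(\epsilon(\Phi(\rho))-\epsilon(\rho))$. The case $X=Y$ of that identity shows that this number depends only on $X_\rho$. Theorem \ref{thm:rigid} gives $g\in\Isom(\R^{2n})$ and $O\in\bO(2n)$ such that one of the following holds for all $\rho$:
\begin{equation}\label{eq:form}
X_{\Phi(\rho)}=g(m(\rho))+OX_{\rho^\circ},\qquad X_{\Phi(\rho)}=g(m(\rho))+O\ol{X_{\rho^\circ}} .
\end{equation}

\begin{theorem}\label{thm:div}
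A map $\Phi:\cS_2\to\cS_2$ is a $d$-isometry if and only if there are $g\in\Isom(\R^{2n})$ and an admissible $V$ such that $\Phi(\rho)$ is a $d$-twin of $\Phi_{g,V}(\rho)$ for every $\rho$. Moreover,
\[
\Isom(d)\cong\Isom(\R^{2n})\times\bO(2n)\times C_2 .
\]
\end{theorem}

\begin{proof}
Sufficiency is Lemma \ref{lem:easy}. For necessity, take $V$ from Lemma \ref{lem:real} with $A=O$, linear or antilinear according to the alternative in \eqref{eq:form}, and use \eqref{eq:VX}. Every choice of $g$, $O$ and alternative occurs. These data are unique by Theorem \ref{thm:rigid}, and they compose componentwise.
\end{proof}

The distances $D$ and $\DG$ also record the energy, and this brings back the symplectic form. Call $\rho\in\cS_2$ \emph{regular} if the range of $\rho^{1/2}$ is dense in $\cD$ in the graph norm. A thermal state $\tau$ of the harmonic oscillator at positive temperature is regular, since this range contains the Hermite functions. So is $(1-\varepsilon)\rho+\varepsilon\tau$ for every $\rho\in\cS_2$ and $0<\varepsilon<1$, because the range of its square root contains that of $\tau^{1/2}$. Thus regular states are dense in trace norm.

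\begin{lemma}\label{lem:sympl}
Let $\rho$ be regular, $\sigma\in\cS_2$ and $O\in\bO(2n)$. If $X_\sigma=OX_\rho$ and $\cE(\sigma)=\cE(\rho)$, then $O\Omega O^T=\Omega$ and $\sigma=U_O\rho U_O^*$.
\end{lemma}

\begin{proof}
The state $\rho$ is injective. By Lemma \ref{lem:basic}(a), some Markov operator sends $\iota_\sigma(R)$ to $\iota_\rho(OR)$. Compose the underlying completely positive map with the compression to the support of $\sigma$, and take a Stinespring dilation $y\mapsto V^*(y\otimes I)V$. Here $V:\cH\to\cH\otimes\cK$ is an isometry with $\tr_{\cK}V\rho V^*=\sigma$. Hence
\[
\sum_j\|(R_j\otimes I)V\rho^{1/2}\|_2^2=\cE(\sigma)=\cE(\rho)=\sum_j\|(OR)_j\rho^{1/2}\|_2^2 .
\]
Apply the Markov operator to the truncations of $R_j$, and pass to the limit in an eigenbasis of $\rho$. This gives $V^*(R_j\otimes I)V\rho^{1/2}=(OR)_j\rho^{1/2}$. By the last display, $V^*$ loses no norm here, so
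\[
(R_j\otimes I)V\psi=V(OR)_j\psi
\]
for all $\psi$ in the range of $\rho^{1/2}$. By regularity and closedness, this extends to all $\psi\in\cD$.

For a unit vector $\psi\in\cD$ we now have
\[
\Omega_{jk}=2\operatorname{Im}\ip{(R_j\otimes I)V\psi}{(R_k\otimes I)V\psi}=2\operatorname{Im}\ip{(OR)_j\psi}{(OR)_k\psi}=(O\Omega O^T)_{jk}.
\]
Furthermore, $VU_O^*$ intertwines $R_j$ with $R_j\otimes I$ on the core $\cD$. It therefore intertwines the unitary groups they generate. The groups $e^{itR_j}$ act irreducibly on $\cH$, so $VU_O^*\psi=\psi\otimes u$ for a fixed unit vector $u$. Thus $\sigma=U_O\rho U_O^*$.
\end{proof}

\begin{theorem}\label{thm:dist}
For a map $\Phi:\cS_2\to\cS_2$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Phi$ is a $D$-isometry.
\item[(b)] $\Phi$ is a $\DG$-isometry.
\item[(c)] There are $g\in\Isom(\R^{2n})$ and $O\in\bO(2n)$ with $O\Omega O^T=\pm\Omega$ such that, for every $\rho$, the state $\Phi(\rho)$ is a $D$-twin of
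\[
\Phi_{g,U_O}(\rho)=W\big(g(m(\rho))\big)\,U_O\,\rho^\circ\,U_O^*\,W\big(g(m(\rho))\big)^*.
\]
\end{enumerate}
In this case $g$ and $O$ are unique, and $\Phi(\rho)=\Phi_{g,U_O}(\rho)$ for every regular $\rho$. Hence
\[
\Isom(D)=\Isom(\DG)\cong\Isom(\R^{2n})\times(\bU(n)\rtimes C_2).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:easy}, (c) implies (a) and (b). Let $\Phi$ be a $\Delta$-isometry, with $\Delta=D$ or $\Delta=\DG$. Then \eqref{eq:form} holds. We have
\[
\Delta^2(\rho,\rho)=2\cE(\rho^\circ)-2\kappa_*(X_{\rho^\circ},X_{\rho^\circ}),
\]
and the last term is unchanged by $O$ and by conjugation. Therefore $\cE(\Phi(\rho)^\circ)=\cE(\rho^\circ)$ for all $\rho$.

Let $\tau$ be a thermal state as above. It is centered and regular, and $\sK\tau\sK=\tau$, so $\ol{X_\tau}=\Gamma X_\tau$ by \eqref{eq:VX}. Apply Lemma \ref{lem:sympl} to $\tau$ and $\Phi(\tau)^\circ$. In the first alternative of \eqref{eq:form} it shows that $O$ is symplectic. In the second it shows that $O\Gamma$ is symplectic, that is, $O\Omega O^T=-\Omega$.

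In both cases $\Phi(\rho)$ and $\Phi_{g,U_O}(\rho)$ have the same vector, by \eqref{eq:VX}, and the same energy. So they are twins. If $\rho$ is regular, then so is $\Phi_{g,U_O}(\rho)$, and Lemma \ref{lem:sympl} with the identity matrix shows that the two states are equal. Uniqueness follows from Theorem \ref{thm:rigid}.
\end{proof}

\section{Remarks on twins and surjectivity}

If $g(a)=Oa+b$, then $\Phi_{g,U_O}$ is the Wigner symmetry given by $W(b)U_O$. The other isometries are products of these with rotations of each state around its own mean. For one mode, every $O\in\bO(2)$ preserves or reverses $\Omega$. So $\Isom(D)$ is then exactly Kloeckner's group for the plane, while for $n\ge2$ it is a proper subgroup of his group for $\R^{2n}$.

Twins cannot be removed from the statements. A pure state has $X_\rho=m(\rho)$, so pure states with equal mean and energy are twins for all three distances. Fix the mixed states, and send every pure state to a chosen representative of the pure states with its mean and energy. This is an isometry that is neither injective nor surjective, in analogy with the clock and shift examples of \cite{GPTV}.

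Unlike \cite{GPTV}, we have assumed that every twin class is reached, and the proof of Theorem \ref{thm:rigid} uses this throughout. We do not know whether there are distance preserving maps of $\cS_2$ that miss a twin class.

\end{document}
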